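\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Gt}{\Gamma_{\rm tube}}

\begin{document}
\title[Geodesic restriction by rotational averaging]{Critical geodesic restriction estimates on hyperbolic 3-manifolds by rotational averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem \cite{zhang} that, on a compact 3-manifold of constant negative curvature, a normalized eigenfunction has $L^2$ norm $O(\lambda^{1/2}(\log\lambda)^{-1/2})$ on unit geodesic segments, uniformly in the segment. A measure on a geodesic of $\HH$ is fixed by the rotations about that geodesic, so the Cauchy--Schwarz inequality lets us average the spectral kernel over these rotations. One integration by parts in the angle and Schur's test then give a power saving. This replaces the oscillatory integral operators with fold singularities, and all the bounds for mixed derivatives of the distance function, used by Chen and Sogge \cite{chensogge}, Blair \cite{blair} and Zhang \cite{zhang}.
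\end{abstract}

\maketitle

\section{Introduction}
Consider a compact connected Riemannian manifold $(M,g)$ of dimension $n$, without boundary, and an eigenfunction
\[-\Delta_g e_\lambda=\lambda^2e_\lambda,\qquad \lambda\ge0.\]
Sogge \cite{sogge} found the universal bounds for $\|e_\lambda\|_{L^p(M)}$, which are attained on the sphere. In nonpositive curvature they improve by a factor $(\log\lambda)^{-1/2}$ when $p>\frac{2(n+1)}{n-1}$, by the work of B\'erard \cite{berard} and of Hassell and Tacy \cite{ht}.

There is a parallel theory for restrictions to submanifolds, developed by Burq, G\'erard and Tzvetkov \cite{bgt} and Hu \cite{hu}. Write $\varPi$ for the set of geodesic segments of length one. For $n=3$ and $\lambda\ge1$ one has
\begin{equation}\label{local}
\sup_{\gamma\in\varPi}\|e_\lambda\|_{L^p(\gamma)}\le C\lambda^{1-\frac1p}\|e_\lambda\|_{L^2(M)},\qquad 2\le p\le\infty.
\end{equation}
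The critical case $p=2$ is due to Chen and Sogge \cite{chensogge}; see Wang and Zhang \cite{wz} for this endpoint on general submanifolds of codimension two. For $p>2$ and nonpositive curvature, Chen \cite{chen} gained a factor $(\log\lambda)^{-1/2}$ in \eqref{local}. For $p=2$ and constant negative curvature, Chen and Sogge \cite{chensogge} replaced $C\lambda^{1/2}$ by $o(\lambda^{1/2})$. After the work of Blair and Sogge \cite{bs} and Xi and Zhang \cite{xz} on logarithmic gains, Blair \cite{blair} obtained a factor $(\log\lambda)^{-1/2+\epsilon}$ in this case, and Zhang \cite{zhang} independently obtained $(\log\lambda)^{-1/2}$. Our aim is a simpler proof of the last result.

\begin{theorem}[Zhang \cite{zhang}]\label{thm}
Suppose that $(M,g)$ is compact, has dimension three and has constant negative curvature. There is a constant $C=C(M,g)$ such that every eigenfunction with $\lambda\ge2$ satisfies
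\begin{equation}\label{main}
\sup_{\gamma\in\varPi}\Big(\int_\gamma|e_\lambda|^2\,ds\Big)^{\frac12}\le C\lambda^{\frac12}(\log\lambda)^{-\frac12}\|e_\lambda\|_{L^2(M)}.
\end{equation}
\end{theorem}

The arguments in \cite{chensogge,blair,zhang} lift $\gamma$ to a geodesic $\tilde\gamma$ in $\HH$. Each deck transformation $\alpha$ then contributes an oscillatory integral operator with phase $d(\tilde\gamma(t),\alpha\tilde\gamma(s))$. The difficulty is that the mixed second derivative of this phase can vanish, even together with its gradient, and the estimates must be quantitative in $\alpha$. Zhang determines the zero set in the half-space model, divides the $(t,s)$ square into four regions, and proves the derivative bounds needed for fold estimates. Blair bounds the mixed derivatives through a third variation formula.

We never differentiate this phase. Instead we observe that a wave emitted from $\tilde\gamma$ is invariant under rotations about $\tilde\gamma$. It therefore pairs only with the rotational average of the wave emitted from $\alpha\tilde\gamma$. That average is small, because the spectral kernel is an exact derivative in the angle of rotation, up to an elementary factor. All positions of the second segment outside a fixed tube about $\tilde\gamma$ are treated at once, with an absolute constant. The uniformity in $\gamma$ comes directly from the proof, and no assumption on the injectivity radius is needed.

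\begin{remark}
The reductions in Section 2 are adapted from earlier work. Integrating the pre-trace formula against a test function on a submanifold, and treating the identity term as a Fourier multiplier, follows Marshall \cite{marshall} and Hou \cite{hou}. The tube decomposition is due to Blair and Sogge \cite{bs}. The use of an exact kernel on $\HH$ and its exponential decay to sum over the tube is taken from \cite{zhang}. That symmetry improves restriction estimates is a familiar principle in Euclidean harmonic analysis; see for example \cite{mo}. What appears to be new is its use in Sections 3 and 4 for the terms outside the tube. The only results we quote are the classical formulas (a) and (b) below.
\end{remark}

\section{Preliminaries}
Rescaling the metric multiplies lengths and frequencies by fixed constants, and a segment of fixed length is covered by boundedly many unit segments. So we may take the curvature to be $-1$ and write $M=\Gamma\backslash\HH$. We may also take $\lambda$ large, since the eigenfunctions with bounded $\lambda$ lie in a finite-dimensional space of smooth functions. The distance on $\HH$ is denoted by $d$, and constants $C$ depend at most on $M$. Set
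\[\mu=\sqrt{\lambda^2-1},\qquad T=\tfrac18\log\lambda.\]
Let $\{e_j\}$ be an orthonormal basis of eigenfunctions that contains the normalized $e_\lambda$. Write $-\Delta_ge_j=(1+\mu_j^2)e_j$, where $\mu_j\in[0,\infty)\cup i(0,1]$.

Fix an even function $0\le\rho\in C_0^\infty((-\frac12,\frac12))$ with integral one, and define
\[F_0(t)=T^{-1}\rho(t/T)\cos\mu t,\qquad F=F_0*F_0,\qquad h(\xi)=\hat F(\xi)=\int_\R F(t)e^{-it\xi}\,dt.\]
Then $F$ is real, even and supported in $[-T,T]$. We have $\|F_0\|_1\le1$, $|F_0|\le CT^{-1}$ and $|F_0'|\le C\lambda T^{-1}$. Since $h=\hat F_0^{\,2}$, Young's inequality and Plancherel's theorem give
\begin{equation}\label{F}
|F|\le \frac CT,\qquad |F'|\le \frac{C\lambda}T,\qquad \int_\R|\xi h(\xi)|\,d\xi\le2\pi\|F_0'\|_2\|F_0\|_2\le \frac{C\lambda}T.
\end{equation}
The function $\hat F_0(\xi)=\frac12\hat\rho(T(\xi-\mu))+\frac12\hat\rho(T(\xi+\mu))$ is real on $\R\cup i\R$, because $F_0$ is real and even. Also $\hat\rho\ge\cos\frac12$ on $[-1,1]$, and $\hat\rho(\tau)\to0$ as $\tau\to+\infty$. Hence, for large $\lambda$,
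\begin{equation}\label{h}
h\ge0\ \text{ on }\R\cup i\R,\qquad h\ge\tfrac19\ \text{ on }[\mu-T^{-1},\mu+T^{-1}].
\end{equation}

Define the smooth even function
\begin{equation}\label{k}
k(r)=-\frac{F'(r)}{2\pi\sinh r},\qquad\text{so that}\quad |k(r)|\le\frac{C\lambda}{T\sinh r}\quad(r>0).
\end{equation}
The following two facts hold for any even $F\in C_0^\infty(\R)$, with $h=\hat F$.

\smallskip
(a) \emph{The operator $-\Delta_{\HH}-1$ is nonnegative on $L^2(\HH)$. If $P$ is its square root, then $h(P)$ has kernel $k(d(x,y))$} (see \cite[Chapter 8, \S5]{taylor}).

\smallskip
(b) \emph{With the $e_j$ lifted to $\HH$, Selberg's pre-trace formula \cite{selberg} holds, with uniform convergence:}
\[\sum_jh(\mu_j)e_j(x)\overline{e_j(y)}=\sum_{\alpha\in\Gamma}k(d(x,\alpha y)).\]

\noindent Both come from the identity $h(\xi)=-2\int_0^\infty F'(r)\,\xi^{-1}\sin(\xi r)\,dr$ and Kirchhoff's formula. The latter says that $P^{-1}\sin(rP)$ is $\sinh r$ times the mean over spheres of radius $r$.

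For compactly supported complex measures $\nu,\eta$ on $\HH$, put
\[Q(\nu,\eta)=\iint k(d(x,y))\,d\nu(x)\,d\overline\eta(y).\]
This Hermitian form is invariant under isometries, which act on measures by push-forward. By (a) and \eqref{h}, $Q(\nu,\nu)\ge0$ when $\nu$ has a continuous density. Since $k$ is continuous, the same follows for all $\nu$ by approximation. Thus
\begin{equation}\label{CS}
|Q(\nu,\eta)|^2\le Q(\nu,\nu)\,Q(\eta,\eta).
\end{equation}

Let $\gamma:[0,1]\to M$ be a unit speed geodesic. Let $\tilde\gamma:\R\to\HH$ be a complete geodesic extending a lift of $\gamma$, and let $o=\tilde\gamma(0)$. Take $f\in L^2[0,1]$ of norm one. From now on $\nu$ is the image of $f(t)\,dt$ under $\tilde\gamma$; its total variation is at most one. Integrating (b) against $\nu\otimes\overline\nu$ gives
\begin{equation}\label{pretrace}
\sum_jh(\mu_j)\Big|\int_0^1e_j(\gamma(t))f(t)\,dt\Big|^2=\sum_{\alpha\in\Gamma}Q(\nu,\alpha\nu).
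\end{equation}
By \eqref{h} and duality, Theorem \ref{thm} will follow from
\begin{equation}\label{goal}
\sum_{\alpha\in\Gamma}|Q(\nu,\alpha\nu)|\le C\lambda T^{-1}.
\end{equation}

\begin{lemma}\label{decay}
For every $\alpha\in\Gamma$ we have $|Q(\nu,\alpha\nu)|\le C\lambda T^{-1}e^{-d(o,\alpha o)}$.
\end{lemma}

This lemma handles the terms near $\tilde\gamma$. Let $r(x)$ be the distance from $x$ to the complete geodesic $\tilde\gamma(\R)$, and let
\[\Gt=\{\alpha\in\Gamma:\ r(\alpha\tilde\gamma(s))<1\text{ for some }s\in[0,1]\}.\]
The open balls of radius ${\rm Inj}\,M$ about the points $\alpha o$ are disjoint. Comparing volumes, we get
\begin{equation}\label{count}
\#\{\alpha\in\Gamma: d(x,\alpha o)\le R\}\le Ce^{2R},\qquad x\in\HH,\ R>0.
\end{equation}
If $\alpha\in\Gt$, then $d(\tilde\gamma(m),\alpha o)\le3$ for some integer $m$, and so $d(o,\alpha o)\ge|m|-3$. By \eqref{count}, each $m$ arises from boundedly many $\alpha$. Therefore
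\begin{equation}\label{tube}
\sum_{\alpha\in\Gt}|Q(\nu,\alpha\nu)|\le C\lambda T^{-1}\sum_{m\in\mathbb Z}e^{-|m|}\le C\lambda T^{-1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{decay}]
By Plancherel's theorem,
\[Q(\nu,\nu)=\iint k(t-s)f(t)\overline{f(s)}\,dt\,ds\le\|\hat k\|_\infty.\]
Fourier inversion gives
\[k(t)=\frac1{2\pi^2}\int_0^\infty\xi h(\xi)\,\frac{\sin\xi t}{t}\cdot\frac t{\sinh t}\,d\xi.\]
The Fourier transform of $t^{-1}\sin\xi t$ is $\pi\mathbf 1_{[-\xi,\xi]}$, and $t/\sinh t$ is a Schwartz function. So the Fourier transform of their product is bounded uniformly in $\xi$, and \eqref{F} yields
\begin{equation}\label{diag}
Q(\nu,\nu)\le C\lambda T^{-1}.
\end{equation}
By \eqref{CS} and invariance, $|Q(\nu,\alpha\nu)|\le Q(\nu,\nu)$. This proves the lemma when $d(o,\alpha o)\le3$. Otherwise the supports of $\nu$ and $\alpha\nu$ are at distance at least $d(o,\alpha o)-2\ge1$, and the lemma follows from the pointwise bound \eqref{k}.
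\end{proof}

\section{Proof of the main theorem}
Outside the tube we save a power of $\lambda$, uniformly in $\alpha$.

\begin{proposition}\label{far}
If $\alpha\in\Gamma\setminus\Gt$, then $|Q(\nu,\alpha\nu)|\le C\lambda^{3/4}T^{-1}$.
\end{proposition}

Let $R_\theta$ be the rotation of $\HH$ about $\tilde\gamma$ through the angle $\theta$. Define
\[K(x,y)=\frac1{2\pi}\int_{-\pi}^{\pi}k(d(x,R_\theta y))\,d\theta,\qquad w(x)=\sinh^2r(x).\]
We need two lemmas, which are proved in Section 4. The first says that the averaged kernel is small unless its arguments are almost equally far from the axis. The second says that this is rare for two points on a geodesic.

\begin{lemma}\label{average}
If $r(x),r(y)\ge1$ and $r(x)\ne r(y)$, then
\[|K(x,y)|\le C\lambda^{\frac12}T^{-1}|w(x)-w(y)|^{-\frac12}.\]
\end{lemma}

\begin{lemma}\label{convex}
Let $\sigma:[0,1]\to\HH$ be a unit speed geodesic on which $r\ge1$. There is $s_0\in[0,1]$ such that
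\[|w(\sigma(s))-w(\sigma(t))|\ge|(s-s_0)^2-(t-s_0)^2|,\qquad s,t\in[0,1].\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{far}]
Put $\sigma=\alpha\tilde\gamma|_{[0,1]}$ and $\eta=\alpha\nu$, and let $\eta^\circ=\frac1{2\pi}\int_{-\pi}^\pi R_\theta\eta\,d\theta$. The rotations fix $\tilde\gamma$ pointwise, so $R_\theta\nu=\nu$, and hence $Q(\nu,\eta)=Q(\nu,R_\theta\eta)$. Averaging in $\theta$ and using \eqref{CS} and \eqref{diag}, we obtain
\begin{equation}\label{trick}
|Q(\nu,\eta)|^2=|Q(\nu,\eta^\circ)|^2\le C\lambda T^{-1}\,Q(\eta^\circ,\eta^\circ).
\end{equation}
The measure $\eta^\circ$ is also rotation invariant, so in the same way
\[Q(\eta^\circ,\eta^\circ)=Q(\eta,\eta^\circ)=\int_0^1\!\!\int_0^1K(\sigma(s),\sigma(t))f(s)\overline{f(t)}\,ds\,dt.\]
Extend $f$ by zero to $\R$. Since $r\ge1$ on $\sigma$, Lemmas \ref{average} and \ref{convex} give
\[Q(\eta^\circ,\eta^\circ)\le C\lambda^{\frac12}T^{-1}\iint_{\R^2}\frac{|f(s_0+u)|\,|f(s_0+v)|}{|u^2-v^2|^{1/2}}\,du\,dv.\]
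The symmetric kernel $|u^2-v^2|^{-1/2}$ defines a bounded operator on $L^2(\R)$. This is Schur's test with the weight $|u|^{-1/2}$, since by scaling
\[\int_\R\frac{|v|^{-1/2}\,dv}{|u^2-v^2|^{1/2}}=c\,|u|^{-\frac12},\qquad c=\int_\R\frac{|v|^{-1/2}\,dv}{|1-v^2|^{1/2}}<\infty.\]
Thus $Q(\eta^\circ,\eta^\circ)\le C\lambda^{1/2}T^{-1}$, and the proposition follows from \eqref{trick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
As $k$ is supported in $[-T,T]$, the term $Q(\nu,\alpha\nu)$ vanishes unless $d(o,\alpha o)\le T+2$. By \eqref{count}, this leaves at most $Ce^{2T}=C\lambda^{1/4}$ terms. So Proposition \ref{far} gives
\[\sum_{\alpha\in\Gamma\setminus\Gt}|Q(\nu,\alpha\nu)|\le C\lambda^{\frac14}\cdot\lambda^{\frac34}T^{-1}=C\lambda T^{-1}.\]
Adding \eqref{tube} proves \eqref{goal}. None of the constants depends on $\gamma$ or $f$, so \eqref{main} follows.
\end{proof}

\section{Proof of the Lemmas}
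We use the hyperboloid model
\begin{gather*}
\HH=\{x=(x_0,x_1,z)\in\R\times\R\times\mathbb C:\ x_0^2-x_1^2-|z|^2=1,\ x_0>0\},\\
\cosh d(x,x')=x_0x_0'-x_1x_1'-{\rm Re}\,(z\overline{z'}).
\end{gather*}
In this model a unit speed geodesic satisfies $\sigma''=\sigma$. Choose the coordinates so that $\tilde\gamma(t)=(\cosh t,\sinh t,0)$. Then $R_\theta$ multiplies $z$ by $e^{i\theta}$, and
\[\cosh r(x)=\min_t\,(x_0\cosh t-x_1\sinh t)=\sqrt{x_0^2-x_1^2}=\sqrt{1+|z|^2}.\]
Hence $|z|=\sinh r(x)$ and $w(x)=|z|^2$.

\begin{proof}[Proof of Lemma \ref{average}]
Write $a=r(x)$, $b=r(y)$ and $\phi(\theta)=d(x,R_\theta y)$. Rotating $y$ changes neither side of the inequality, so we may assume that the $z$-coordinates of $x$ and $y$ have the same argument. Then
\[\cosh\phi(\theta)=A-B\cos\theta,\qquad B=\sinh a\sinh b,\]
with $A$ independent of $\theta$, and $K(x,y)=\frac1\pi\int_0^\pi k(\phi(\theta))\,d\theta$. The triangle inequality gives $\phi\ge|a-b|>0$. So $\phi$ is smooth, and by \eqref{k},
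\begin{equation}\label{trivial}
|k(\phi(\theta))|\le\frac{C\lambda}{T\sinh|a-b|}.
\end{equation}
On the other hand, $\phi'\sinh\phi=B\sin\theta$, so the definition of $k$ shows that
\begin{equation}\label{exact}
k(\phi(\theta))=-\frac1{2\pi B\sin\theta}\,\frac d{d\theta}F(\phi(\theta)),\qquad0<\theta<\pi.
\end{equation}

Let $0<\epsilon<\pi/2$. On $[\epsilon,\pi-\epsilon]$ we integrate \eqref{exact} by parts. There the supremum and the total variation of $1/\sin\theta$ are $O(1/\epsilon)$, and $|F|\le C/T$ by \eqref{F}. On the two remaining intervals we use \eqref{trivial}. The result is
\[|K(x,y)|\le\frac CT\Big(\frac1{\epsilon B}+\frac{\epsilon\lambda}{\sinh|a-b|}\Big).\]
This also holds for $\epsilon\ge\pi/2$, by \eqref{trivial} alone. Choosing $\epsilon$ to make the two terms equal, we find
\[|K(x,y)|\le C\lambda^{\frac12}T^{-1}\big(B\sinh|a-b|\big)^{-\frac12}.\]
Finally, since $a,b\ge1$, we have $\sinh(a+b)=(\coth a+\coth b)B\le3B$. Hence
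\[|w(x)-w(y)|=\sinh(a+b)\sinh|a-b|\le3B\sinh|a-b|,\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{convex}]
Let $z(s)$ be the last coordinate of $\sigma(s)$, and let $W(s)=w(\sigma(s))=|z(s)|^2$. Since $z''=z$, the function $W$ is a linear combination of $1$, $e^{2s}$ and $e^{-2s}$. Each of these satisfies the linear identity
\begin{equation}\label{midpoint}
W(s)-W(t)=W'\Big(\frac{s+t}2\Big)\sinh(s-t),
\end{equation}
so $W$ does too. Moreover, on $[0,1]$,
\[W''=2|z'|^2+2|z|^2\ge2\sinh^21>2.\]
Let $s_0$ minimize $W$ on $[0,1]$. Then $(s-s_0)W'(s_0)\ge0$ for $s\in[0,1]$, and therefore $|W'(s)|\ge2|s-s_0|$. By \eqref{midpoint},
\[|W(s)-W(t)|\ge|s+t-2s_0|\,|s-t|=|(s-s_0)^2-(t-s_0)^2|.\qedhere\]
\end{proof}

\begin{remark}
Like the earlier proofs, this one applies to spectral clusters. In curvature $-1$, let $u$ be a linear combination of eigenfunctions with frequencies in $[\lambda,\lambda+(\log\lambda)^{-1}]$, with $\lambda$ large. Their parameters satisfy $|\mu_j-\mu|\le T^{-1}$, so $h(\mu_j)\ge\frac19$. Then \eqref{pretrace}, \eqref{goal} and the Cauchy--Schwarz inequality give \eqref{main} with $u$ in place of $e_\lambda$. The proof relies on the rotations $R_\theta$ of the universal cover, so it does not address variable curvature.
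\end{remark}

\end{document}
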